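\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\A}{\mathscr{A}}

\begin{document}
\title{Primitive digraphs with small exponents\\ and quickly synchronizing colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every primitive digraph with constant out-degree, $n$ vertices and diameter $D$ has a coloring with a reset word of length $O(D^8\log n)$. For a fixed out-degree, the reset threshold of a digraph is therefore bounded by a polynomial in its exponent, whatever the number of vertices. A series of examples shows that this polynomial cannot have degree less than~2.
\end{abstract}

\section{Background and the plan of the paper}

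This paper grew out of a question suggested by the work of Ananichev, Gusev and Volkov~\cite{AGV}: how far does the exponent of a primitive digraph govern the speed at which the digraph can be synchronized?

Our \emph{digraphs} are finite and may have loops and parallel edges, and all vertices of a digraph have the same out-degree~$k$. A \emph{coloring} labels the edges by the letters of a $k$-letter alphabet $\Sigma$ so that edges with a common start get different labels. It turns the digraph into a deterministic automaton, and we write $q\cdot w$ for the end of the path that starts at $q$ and spells the word $w\in\Sigma^*$. If $q\cdot w$ does not depend on $q$, then $w$ is a \emph{reset word}. A digraph is \emph{primitive} if it is strongly connected and the lengths of its cycles have greatest common divisor~1.

Adler, Goodwyn and Weiss~\cite{AGW} conjectured that every primitive digraph has a coloring with a reset word. Trahtman~\cite{Tr} proved this statement, now called the Road Coloring Theorem. One can therefore define the \emph{reset threshold} $\rt(G)$ of a primitive digraph $G$ as the least length of a reset word over all colorings of $G$.

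Upper bounds on $\rt(G)$ have been sought in terms of the number $n$ of vertices. Any bound for synchronizing automata applies. \v{C}ern\'y's conjecture predicts the bound $(n-1)^2$, while the best published bound, due to Shitov~\cite{Shi}, is cubic; see the survey~\cite{Sz}. For digraphs, the bound $n^2-3n+3$ was conjectured in~\cite{AGV}. Quadratic bounds were obtained for digraphs with a Hamiltonian path~\cite{CD}, and for digraphs without parallel edges that have a cycle of prime length~\cite{CD,St}. These results rest on automata in which some letter has a single cycle, a class for which Zhu~\cite{Zh} has recently proved \v{C}ern\'y's conjecture.

The lower bounds in~\cite{AGV} come from another parameter. The \emph{exponent} $\gamma(G)$ is the least $t\ge1$ such that every ordered pair of vertices is joined by a path of length exactly $t$. By~\cite[Proposition~2]{AGV}, a digraph with a large exponent is slow under all colorings, and the experiments reported there point to a deeper connection between the two quantities. The exponent, however, can be as small as $\log_k n$. As far as we know, no earlier result excludes digraphs with logarithmic exponent in which every reset word of every coloring has more than $n$ letters.

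We prove the missing converse: a small exponent, and even a small diameter, guarantees a coloring with a short reset word. For digraphs of logarithmic diameter, such as expanders, the length is polylogarithmic in~$n$. This is exponentially smaller than the conjectured bounds just mentioned.

The results are stated in Section~2. Section~3 reduces the main theorem to a statement about one step of an induction, and Section~4 proves that statement. The proof is self-contained and does not assume the Road Coloring Theorem. In Section~5 we construct digraphs whose reset thresholds are almost the squares of their exponents. Section~6 discusses what remains to be done.

\section{Exponents, diameters and reset thresholds}

The \emph{diameter} of a strongly connected digraph is the least $D$ such that each vertex can be reached from each vertex by a path of length at most $D$. For a primitive digraph with $n$ vertices and out-degree $k$, we clearly have
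\begin{equation}\label{eq:basic}
D\le\gamma(G)\qquad\text{and}\qquad n\le k^{\gamma(G)}.
\end{equation}
All constants hidden in the $O$- and $\Omega$-notation below are absolute. In particular, they do not depend on~$k$.

\begin{theorem}\label{thm:main}
Every primitive digraph with $n\ge2$ vertices and diameter $D$ has a coloring with a reset word of length $O(D^8\log n)$.
\end{theorem}

In~\cite{AGV} there are no parallel edges, but an edge may carry several labels. This amounts to giving the edges multiplicities, and Theorem~\ref{thm:main} holds for every choice of multiplicities that makes the out-degree constant.

The comparison with the exponent is clearest if we ask for a reset word to every destination. Let $\rho(G)$ be the least $t$ for which some coloring of $G$ has, for each vertex $q$, a reset word of length at most $t$ that leads to $q$.

\begin{corollary}\label{cor:main}
For a primitive digraph $G$ with out-degree $k$ and at least two vertices,
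\[
\gamma(G)\le\rho(G)=O\bigl(\gamma(G)^9\log k\bigr).
\]
\end{corollary}

\begin{proof}
Prefixing letters to a reset word does not change its destination. So all the words in the definition of $\rho(G)$ may be taken of length exactly $\rho(G)$, which gives the first inequality. The second follows from $\rho(G)\le\rt(G)+D$, Theorem~\ref{thm:main} and~\eqref{eq:basic}.
\end{proof}

One might hope for a linear relation here. Our second result shows that the degree~9 cannot be replaced by any number less than~2.

\begin{theorem}\label{thm:lower}
For infinitely many $n$ there is a primitive digraph $G$ with $n$ vertices and out-degree $2$ such that
\[
\gamma(G)=O(n\log^2n)\qquad\text{and}\qquad \rt(G)=\Omega(n^2/\log^2n).
\]
\end{theorem}

\section{From coverings to colorings}

We use the induction over quotients introduced by Culik, Karhum\"aki and Kari~\cite{CKK}. In order to keep track of lengths, we phrase it without reference to colors.

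A \emph{covering} $\psi\colon G\to G'$ is a homomorphism of digraphs that is onto on vertices and maps the edges starting at each vertex $q$ bijectively onto the edges starting at $\psi(q)$. (In symbolic dynamics such maps are called right-resolving.) A path of $G'$ that starts at $q'$ has a unique lift starting at each vertex of $\psi^{-1}(q')$. The path \emph{collapses} $\psi$ if all these lifts end at the same vertex. The \emph{cost} $c(\psi)$ is the least length of a collapsing path. A covering onto the one-vertex digraph is the same thing as a coloring, and its collapsing paths are the reset words. If $G$ is primitive and has diameter at most $D$, then the same is true of $G'$.

\begin{lemma}\label{lem:compose}
Let $G$ be primitive of diameter at most $D$, and let $\psi\colon G\to G'$ and $\psi'\colon G'\to G''$ be coverings.

\emph{(a)} We have $c(\psi'\circ\psi)\le c(\psi')+D+c(\psi)$.

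\emph{(b)} If $G'$ has more than half as many vertices as $G$, then $c(\psi)=0$.
\end{lemma}

\begin{proof}
(a) Let $P''$ collapse $\psi'$, with all lifts ending at a vertex $q'$ of $G'$. In $G'$ there is a path $P'$ of length at most $D+c(\psi)$ that starts at $q'$ and ends with a path collapsing $\psi$. Then $P''$ followed by $\psi'(P')$ collapses $\psi'\circ\psi$.

(b) Some vertex of $G'$ has exactly one preimage, and the empty path at this vertex collapses $\psi$.
\end{proof}

The next statement is proved in Section~4.

\begin{prop}\label{prop:step}
Every primitive digraph with at least two vertices and diameter $D$ has a covering of cost $O(D^8)$ onto a digraph with fewer vertices.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Repeated use of Proposition~\ref{prop:step} gives coverings
\[
G=G_0\to G_1\to\dots\to G_\ell,
\]
where $G_\ell$ has one vertex and each covering has cost at most some $B=O(D^8)$. The chain may be long, so we cut it into blocks. If a block starts at $G_i$, let $G_j$ be the last digraph that has more than half as many vertices as $G_i$, and let the block end at $G_{j+1}$. By Lemma~\ref{lem:compose}, the composite covering $G_i\to G_j$ has cost~0, and hence $G_i\to G_{j+1}$ has cost at most $B+D$. Each block at least halves the number of vertices, so there are at most $\log_2n$ blocks. By Lemma~\ref{lem:compose}(a), the covering $G\to G_\ell$ has cost at most $(B+2D)\log_2n$.
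\end{proof}

\section{A covering of small cost}

\paragraph*{4.1. Overview.}
Throughout this section, $G$ is a primitive digraph with vertex set $Q$ and diameter $D$, and $|Q|\ge2$. Then $k\ge2$, and we fix two different letters $a,b\in\Sigma$.

A \emph{congruence} of a coloring is an equivalence on $Q$ that is preserved by all letters. The map to the quotient automaton is a covering. So it is enough to find a coloring, a congruence different from equality, and a word of length $O(D^8)$ that sends one class of the congruence to a single vertex. If two different vertices send all their edges to one and the same vertex, then gluing these two gives such a congruence in any coloring. We therefore assume that
\begin{equation}\label{eq:assume}
\text{no two different vertices send all their edges to one and the same vertex.}
\end{equation}

In~4.2 we find a coloring in which the letter $a$ quickly takes all vertices to one short cycle. This gives each vertex a \emph{phase}, namely a residue modulo the length of the cycle. As in Trahtman's proof, the coloring also comes with a distinguished pair of vertices. We shall take the congruence generated by this pair.

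To collapse a class of that congruence quickly, we need short words that reveal the phase differences which the pair can develop. The difficulty is that some differences may appear only after very long words. In~4.3 we show that on a long path the pair must pass many vertices where the choice of a letter matters. In~4.4 we relabel a few such vertices, and this makes the differences appear early. The collapsing word is built in~4.5.

\paragraph*{4.2. The initial coloring.}
The \emph{trajectory} of a vertex $q$ is the sequence $q,\,q\cdot a,\,q\cdot a^2,\dots$. It ends in an \emph{$a$-cycle}, that is, a cycle whose edges are all labeled $a$. If there is only one $a$-cycle $Z$, the \emph{height} of $q$ is the least $i$ with $q\cdot a^i\in Z$.

The following lemma is a version of the key lemma of~\cite{Tr}, see also~\cite{BP}. The exchanges of edges in its proof are of the kind used there. What we need in addition is that the cycle is unique and that all sizes are bounded in terms of $D$.

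\begin{lemma}\label{lem:initial}
There is a coloring $\A_0$ of $G$ with a unique $a$-cycle $Z$ such that
\begin{itemize}
\item the length $m$ of $Z$ is at most $(D+1)^2$;
\item the maximum height $h$ satisfies $1\le h\le 2D+1$;
\item the word $a^{h-1}$ sends all vertices of height $h$ to one vertex.
\end{itemize}
\end{lemma}

\begin{proof}
We only have to choose the edges labeled $a$. All cycles in this proof are simple. A \emph{tail} of a cycle is a simple path that meets the cycle exactly in its last vertex, called the \emph{root}.

Suppose first that some cycle $Z$ with at most $(D+1)^2$ vertices has a tail of length $D+1$. Label the edges of the cycle and the tail by $a$. At every other vertex, label by $a$ an edge that decreases the distance to their union. All heights are then at most $2D+1$, and every vertex of height more than $D$ reaches $Z$ through the tail. This coloring is as required.

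The same situation arises whenever some cycle $Y$ has more than $(D+1)^2$ vertices. Indeed, let $Z$ be a shortest cycle, so that $|Z|\le D+1$. If $Y$ meets $Z$, then the more than $D(D+1)$ vertices of $Y\setminus Z$ form at most $D+1$ arcs, and one of these gives a tail of $Z$ of length $D+1$. If $Y$ misses $Z$, we get such a tail by going along $Y$ and then along a shortest path from $Y$ to $Z$.

So we may assume that all cycles have at most $(D+1)^2$ vertices and all tails have length at most $D$. Let $h$ be the maximum length of a tail. We have $h\ge1$, since otherwise every cycle would contain all vertices and $G$ would not be primitive. Among the cycles that have a tail of length $h$, choose a longest one, $Z$. Let $P$ be such a tail, with start $p$ and root $r$.

\smallskip\noindent\emph{Claim. Let a cycle $Y$ of length $|Z|$ have two tails $P_1,P_2$ of length $h$ that are disjoint outside $Y$, and let $r$ be the root of $P_1$. Then the predecessor $u$ of $r$ on $Y$ sends all its edges to $r$.}

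\smallskip
Suppose there is an edge $u\to u'$ with $u'\ne r$. Walk from $u'$ along a shortest path to $Y\cup P_1\cup P_2$. If this path ends outside $Y$, continue along the tail that it has met. The walk arrives in $Y$ at some vertex $v$. If $v=r$, then inserting the walk between $u$ and $r$ gives a longer cycle, which still has one of $P_1,P_2$ as a tail. If $v\ne r$, the walk avoids $P_1$. Together with the edge $u\to u'$ and the arc of $Y$ from $v$ to $u$, it forms a cycle that omits $r$. Then $P_1$ followed by the arc from $r$ to $v$ is a tail longer than $h$. Both cases contradict our choices, and the claim is proved.

\smallskip
Let $U$ be the set of vertices from which $P\setminus\{r\}$ can be reached by a path that avoids $Z$. Label $Z$ and $P$ by $a$. Choose the other $a$-edges so that the vertices of $U$ go to $P$ inside $U$, and the remaining vertices go to $Z$. Trajectories that start outside $U$ never enter $U$, and all heights are at most $h$. It remains to show that every vertex of height $h$ lies in $U$. If not, then $Z$ has a tail $P'$ of length $h$ that avoids $U$. Let $r'$ be its root; the case $r'=r$ is allowed.

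Take an edge $q\to p$. By the maximality of $h$, we have $q\in P\cup Z$. If $q\notin Z$, this edge closes a cycle $Z_1$ inside $P\setminus\{r\}$. A shortest path from $Z$ to $Z_1$ lies in $U$ after its first vertex. Hence $P'$, an arc of $Z$ and this path form a tail of $Z_1$ longer than $h$, which is impossible.

Thus $q\in Z$. The edge $q\to p$, the path $P$ and the arc of $Z$ from $r$ to $q$ form a cycle $Z'$. The remaining vertices of $Z$, say $g$ of them, give a tail of $Z'$ of length $g$ with root $r$. The vertex $r'$ is not among them, for otherwise $P'$ would extend to a longer tail of $Z'$. So $P'$ is a tail of $Z'$, and the choice of $Z$ gives $|Z|+h-g=|Z'|\le|Z|$. Since $g\le h$, we get $g=h$ and $|Z'|=|Z|$. Now the claim applies to both $Z$ and $Z'$. The predecessors of $r$ on these two cycles are different, which contradicts~\eqref{eq:assume}.
\end{proof}

We keep $\A_0$, $Z$, $m$ and $h$ for the rest of the section. In $\A_0$, let $x_0$ be the common image of the vertices of height $h$ under $a^{h-1}$, and let $y_0=x_0\cdot a^m$. Then $x_0\notin Z$ and $y_0\in Z$, so $x_0\ne y_0$. Choose a word $w_0$ of length at most $D$ that takes some vertex of $Z$ to a vertex of height $h$, and put
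\[
u_1=w_0a^{h-1},\qquad u_2=w_0a^{h-1+m}.
\]
These words have the following property.
\begin{itemize}
\item[$(*)$] For every $z\in Z$, either $z\cdot u_1=z\cdot u_2$ or $(z\cdot u_1,z\cdot u_2)=(x_0,y_0)$. The second case occurs at least once.
\end{itemize}
Let $F_0$ be the union of the trajectories of the vertices $z\cdot w$, where $z\in Z$ and $w$ is a prefix of $w_0$. Then $Z\subseteq F_0$ and $|F_0|\le m+m(D+1)h=O(D^4)$. Property~$(*)$ holds in every coloring that agrees with $\A_0$ on the edges starting in $F_0$.

\paragraph*{4.3. Phases and active vertices.}
Number the vertices of $Z$ by the residues modulo $m$ in cyclic order. The numbering extends uniquely to a map $\varphi\colon Q\to\mathbb{Z}_m$ such that $\varphi(q\cdot a)=\varphi(q)+1$ in $\A_0$. We call $\varphi(q)$ the \emph{phase} of $q$. The map $\varphi$ stays fixed when the coloring changes. For a coloring $\A$, we denote by $\varphi_{\A}(q,w)$ the phase of the vertex to which $w$ takes $q$ in $\A$.

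Put $t=m+h+D=O(D^2)$, and let $d$ be a divisor of $m$. Two vertices $q,q'$ are \emph{$d$-similar} if
\[
\varphi_{\A_0}(q,w)\equiv\varphi_{\A_0}(q',w)\pmod d\quad\text{whenever }|w|\le t+1.
\]
A vertex $q$ is \emph{$d$-passive} if, for every word $w$ with $|w|\le t$, the residue of $\varphi_{\A_0}(q,cw)$ modulo $d$ does not depend on the letter $c$. Otherwise $q$ is \emph{$d$-active}. Two $d$-similar vertices are either both $d$-passive or both $d$-active. A $d$-passive vertex is also $d'$-passive for every divisor $d'$ of $d$.

\begin{lemma}\label{lem:active}
If $d>1$, then among any $m+h$ consecutive vertices of a path there is a $d$-active one.
\end{lemma}

\begin{proof}
We work in $\A_0$ and modulo $d$. Suppose that the consecutive vertices $q_0,\dots,q_{m+h-1}$ are all $d$-passive. Induction on $i$ gives
\[
\varphi(q_i\cdot w)\equiv\varphi(q_0\cdot a^iw)\quad\text{whenever }|w|+i\le t+1.
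\]
Indeed, if $q_{i+1}=q_i\cdot c$, then $\varphi(q_{i+1}\cdot w)=\varphi(q_i\cdot cw)\equiv\varphi(q_i\cdot aw)$.

As $i$ runs from $h$ to $m+h-1$, the vertex $q_0\cdot a^i$ runs over $Z$. Since $q_i$ is $d$-passive, it follows that $\varphi(z\cdot cw)\equiv\varphi(z\cdot aw)$ for all $z\in Z$, all letters $c$ and all words $w$ with $|w|\le D$. Replacing the letters of a word by $a$ one at a time from the left, we get
\[
\varphi(z\cdot v)\equiv\varphi(z)+|v|\quad\text{for }z\in Z\text{ and }|v|\le D+1.
\]
Every edge is the last edge of a path of length at most $D+1$ from $Z$. So every edge increases the phase by 1 modulo $d$, and $d$ divides the lengths of all cycles. This contradicts primitivity.
\end{proof}

The next lemma says that relabeling at passive vertices is invisible to short words.

\begin{lemma}\label{lem:invisible}
Let $\A$ and $\A'$ be colorings, let $d$ divide $m$, and let $s\ge0$. Suppose that at each vertex $q$ where the colorings differ, and for each word $w$ with $|w|<s$, the residue of $\varphi_{\A}(q,cw)$ modulo $d$ does not depend on the letter $c$. Then $\varphi_{\A'}(q,w)\equiv\varphi_{\A}(q,w)\pmod d$ for all $q\in Q$ and all $w$ with $|w|\le s$.
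\end{lemma}

\begin{proof}
We induct on $|w|$, the empty word being trivial. Let $w=cw'$, and let $c$ take $q$ to $q'$ in $\A'$. In $\A$, the same edge has a label $c'$, and $c'=c$ unless the colorings differ at $q$. Then
\[
\varphi_{\A'}(q,w)=\varphi_{\A'}(q',w')\equiv\varphi_{\A}(q',w')=\varphi_{\A}(q,c'w')\equiv\varphi_{\A}(q,cw').\qedhere
\]
\end{proof}

\paragraph*{4.4. Relabeling.}
An equivalence $\sim$ on $Q$ is \emph{$a$-closed} for a coloring if $q\sim q'$ holds exactly when $q\cdot a\sim q'\cdot a$. The relabelings below may create new $a$-cycles. We number the $a$-cycles $Z_0=Z,Z_1,Z_2,\dots$ in the order of their appearance. The \emph{index} of a vertex is the number of the cycle in which its trajectory ends.

A \emph{stage} consists of a coloring $\A$, a divisor $d$ of $m$, a set $F\supseteq F_0$ of \emph{frozen} vertices and a set $W$ of words. They must satisfy the following conditions, in which all words act in $\A$.
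\begin{enumerate}
\item[(S1)] The coloring $\A$ differs from $\A_0$ only at $d$-passive vertices outside $F_0$.
\item[(S2)] We have $F\cdot a\subseteq F$, and $F$ contains $Z_i$ and $Z_i\cdot b$ for every $i$. All vertices of $Z_i\cdot b$ have index at most $i$. If $i>0$, one of them has index less than $i$.
\item[(S3)] For each $w\in W$, the paths labeled $w$ from $x_0$ and from $y_0$ end in $F$, and every vertex on them is frozen or $d$-passive.
\item[(S4)] Every $a$-closed equivalence that contains the pairs $(x_0\cdot w,y_0\cdot w)$, $w\in W$, relates any two vertices whose phases are congruent modulo $d$.
\end{enumerate}
By (S1) and Lemma~\ref{lem:invisible}, at every stage we have
\begin{equation}\label{eq:same}
\varphi_{\A}(q,w)\equiv\varphi_{\A_0}(q,w)\pmod d\quad\text{for }q\in Q\text{ and }|w|\le t+1.
\end{equation}
In particular, the letter $a$ increases phases by 1 modulo $d$.

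Given a stage, we write $q\asymp q'$ if either $q=q'$, or $q$ and $q'$ are $d$-similar and each of them is frozen or $d$-passive. This is an equivalence. The stage is \emph{final} if $x_0\cdot w\asymp y_0\cdot w$ for all $w\in\Sigma^*$. A stage with $d=1$ is always final.

Put $\lambda=\lfloor\log_2m\rfloor+1$ and $N=\lambda h$, and note that $\lambda^2=O(D)$.

\begin{lemma}\label{lem:final}
There is a final stage in which all words of $W$ have length $O(D^6)$, there are at most $\lambda$ $a$-cycles, and every trajectory has at most $N$ vertices outside $Z$.
\end{lemma}

\begin{proof}
We start with $\A=\A_0$, $d=m$ and $W=\varnothing$. The set $F$ is obtained from $F_0$ by adding the trajectories of the vertices of $Z\cdot b$. Condition (S4) holds because $a^h$ merges any two vertices of equal phase.

Suppose that the current stage is not final, so that $d>1$. Let $w$ be a shortest word such that $x=x_0\cdot w$ and $y=y_0\cdot w$ satisfy $x\not\asymp y$. We shall pass to a stage in which $d$ is replaced by a proper divisor.

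\medskip\noindent\emph{The length of $w$.}
For $i<|w|$, let $(x_i,y_i)$ be the image of $(x_0,y_0)$ under the prefix of $w$ of length $i$. Then $x_i\ne y_i$ and $x_i\asymp y_i$, so each of these vertices is frozen or $d$-passive. Call $i$ \emph{marked} if $x_i$ is $d$-active. In this case $y_i$ is $d$-active too, and both vertices are frozen.

The pairs with marked numbers, viewed as edges on the set $F$, form a forest. For otherwise the two vertices of some marked pair $(x_i,y_i)$ are connected by a chain of earlier pairs. Apply to this chain the suffix of $w$ that follows position $i$. Since $\asymp$ is transitive, one of the earlier pairs is taken outside $\asymp$, contrary to the minimality of $w$. (This is the usual argument from the testing of state equivalence in automata.) So fewer than $|F|$ numbers are marked, and Lemma~\ref{lem:active} gives
\begin{equation}\label{eq:length}
|w|\le(m+h)|F|.
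\end{equation}

\medskip\noindent\emph{The new coloring.}
If $x$ and $y$ are not $d$-similar, put $\A'=\A$.

Otherwise both are $d$-active and at least one is not frozen. We may assume that $x\notin F$ and that the trajectory of $y$ avoids $x$. Indeed, suppose that $x\notin F$ lies on the trajectory of $y$. By (S2), the vertex $y$ is not frozen and $x$ lies on no $a$-cycle. So the trajectory of $x$ avoids $y$, and we can interchange the names $x$ and $y$.

Choose a permutation $\pi$ of $\Sigma$ that is a single $k$-cycle and has $\pi(b)=a$. The coloring $\A'$ differs from $\A$ only at $x$, where the label $c$ is given to the edge that had the label $\pi(c)$. The vertex $x$ is $d$-active and not frozen. Hence the paths from $x_0$ and $y_0$ labeled by $w$, or by a word of $W$, are the same in $\A'$ as in $\A$.

\medskip\noindent\emph{The new divisor.}
In both cases, let $d'$ be the greatest common divisor of $d$ and the differences
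\[
\Delta_v=\varphi_{\A'}(x,v)-\varphi_{\A'}(y,v),\qquad |v|\le t+1.
\]
If $x$ and $y$ are not $d$-similar, then $d'<d$ by~\eqref{eq:same}. If they are $d$-similar, we claim that $x$ is $d'$-passive. This again implies $d'<d$, and it shows that (S1) holds for $\A'$ and $d'$.

Suppose the claim is false. By~\eqref{eq:same}, there is a word $v$ with $|v|\le t$ such that $\varphi_{\A}(x,cv)$ modulo $d'$ depends on the letter $c$. Take a shortest such $v$. By Lemma~\ref{lem:invisible} with $s=|v|$, we have $\varphi_{\A'}(q,v)\equiv\varphi_{\A}(q,v)\pmod{d'}$ for every $q$. Hence, for each letter $c$,
\[
\varphi_{\A}(x,\pi(c)v)\equiv\varphi_{\A'}(x,cv)\equiv\varphi_{\A'}(y,cv)\equiv\varphi_{\A}(y,cv)\equiv\varphi_{\A}(x,cv)\pmod{d'}.
\]
The second congruence uses the definition of $d'$, and the last uses $d$-similarity and~\eqref{eq:same}. Since $\pi$ is a single cycle, $\varphi_{\A}(x,cv)$ modulo $d'$ does not depend on $c$. This contradiction proves the claim.

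\medskip\noindent\emph{The new words and frozen vertices.}
Choose a set $V$ of at most $\log_2(d/d')$ words $v$ with $|v|\le t+1$ whose differences $\Delta_v$, together with $d$, have greatest common divisor $d'$. Put $W'=W\cup\{w\}\cup wV$.

The set $F'$ is obtained by adding to $F$ the trajectories in $\A'$ of the following vertices: those on the paths from $x$ and $y$ labeled by words of $V$, and, if a new $a$-cycle $Z_i$ has appeared, those of $Z_i\cup Z_i\cdot b$. Then (S3) holds.

The trajectories that start in $F$ have not changed. A new $a$-cycle must pass through $x$. In $\A'$, the letter $b$ takes $x$ along its old $a$-edge, and the trajectory from there avoids $x$ and ends in an older cycle. So (S2) holds.

\medskip\noindent\emph{Condition \emph{(S4)}.}
Let $\sim$ be an equivalence that is $a$-closed for $\A'$ and contains the pairs given by $W'$. We first show that it relates any two vertices whose phases are congruent modulo $d$. If $\A'=\A$, this is the old condition (S4), so assume $\A'\ne\A$.

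Consider the relation that holds between $q$ and $q'$ when $q\cdot a^i\sim q'\cdot a^i$ for all large $i$, with $a$ acting in $\A$. It is an $a$-closed equivalence for $\A$. It contains the pairs given by $W$, because they lie in $F$. By the old condition (S4), it relates any two vertices whose phases are congruent modulo $d$. If the trajectories of two such vertices avoid $x$, they are the same in both colorings, and so the two vertices are related by $\sim$.

Now let the trajectory of $q$ reach $x$, for the first time after $i$ steps. Take $z\in Z$ with $\varphi(z)=\varphi(q)$. The trajectories of $z\cdot a^i$ and $y$ avoid $x$, and
\[
\varphi(z\cdot a^i)=\varphi(q)+i\equiv\varphi(x)\equiv\varphi(y)\pmod d.
\]
Thus $z\cdot a^i\sim y\sim x=q\cdot a^i$, whence $z\sim q$. This proves the assertion for the modulus $d$.

In particular, every vertex is related to the vertex of $Z$ with the same phase. For each $v\in V$, the pair given by $wv$ therefore yields two related vertices of $Z$ whose phases differ by $\Delta_v$. The restriction of $\sim$ to $Z$ is invariant under rotation, so it relates any two vertices of $Z$ whose phases are congruent modulo $d'$. This gives (S4) for the new stage.

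\medskip\noindent\emph{The sizes.}
Each step at least halves $d$, so a final stage is reached after fewer than $\lambda$ steps. Each step relabels at most one vertex and creates at most one $a$-cycle. If the distinct vertices of a trajectory are listed in order and the list is cut after each relabeled vertex, we get at most $\lambda$ pieces of trajectories of $\A_0$. So at every stage a trajectory has at most $N$ vertices outside $Z$. The $a$-cycles then have at most $m+\lambda N=O(D^2)$ vertices in total.

All the sets $V$ together contain at most $\lambda$ words. Hence at every stage
\[
|F|\le|F_0|+2\lambda(t+2)N+2(m+\lambda N)N=O(D^4).
\]
By~\eqref{eq:length}, every word put into $W$ has length $O(D^6)$.
\end{proof}

It matters here that most of the path labeled $w$ need not be frozen. Its passive vertices stay passive as $d$ decreases, and so they are never relabeled.

\paragraph*{4.5. The collapsing word.}
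From now on, words act in the coloring $\A$ of the final stage given by Lemma~\ref{lem:final}. Let $E$ be the union of the $a$-cycles. Then $|E|=O(D^2)$ and $Q\cdot a^N\subseteq E$.

\begin{lemma}\label{lem:flush}
There is a word $f$ of length $O(D^4)$ such that $Q\cdot f\subseteq Z$.
\end{lemma}

\begin{proof}
Start with $a^N$. Suppose the current image of $Q$ contains a vertex of $Z_i$ with $i>0$. By (S2), fewer than $N$ letters $a$ move it to a vertex whose image under $b$ has index less than $i$. Apply these letters and then $ba^N$. The new image again lies in $E$, and by (S2) the sum of the indices of its vertices has decreased. So at most $\lambda|E|$ such rounds are needed, each of length at most $2N$.
\end{proof}

The last step uses averaging over the rotations of $Z$. This is a standard tool for automata in which a letter has a single cycle; see~\cite{BBP,St}.

\begin{lemma}\label{lem:collapse}
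There are a vertex $z_0\in Z$ and a word of length $O(D^8)$ that sends all vertices $q$ with $\varphi(q)\equiv\varphi(z_0)\pmod d$ to a single vertex.
\end{lemma}

\begin{proof}
Choose $L=O(D^6)$ so that the words $u_1wa^i$ and $u_2wa^i$ have length at most $L$ for all $w\in W$ and $i\le N+|E|^2$.

We maintain a nonempty set $T\subseteq Z$ and a word $u$ that sends $T$ to a single vertex. Initially $T$ is a singleton and $u$ is empty. For a word $v$ and $0\le j<m$, let
\[
T_{v,j}=\{z\in Z\mid z\cdot vfa^j\in T\}.
\]
Since $z\cdot vf\in Z$ for every $z$, we have $\sum_j|T_{v,j}|=m|T|$. If $|T_{v,j}|>|T|$ for some $j$ and some $v$ with $|v|\le L$, we replace $T$ by $T_{v,j}$ and $u$ by $vfa^ju$. This can happen fewer than $m$ times. When it stops, we have $|u|=O(D^8)$ and
\begin{equation}\label{eq:balance}
|T_{v,0}|=|T|\quad\text{whenever }|v|\le L.
\end{equation}

Put $X=\{q\in Q\mid q\cdot f\in T\}$. Let $w\in W$ and $i\le N+|E|^2$, and apply~\eqref{eq:balance} to the words $u_1wa^i$ and $u_2wa^i$. By property~$(*)$, the two counts can be equal only if
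\[
x_0\cdot wa^i\in X\iff y_0\cdot wa^i\in X.
\]
This equivalence then holds for all $i$, because every value of the pair $(x_0\cdot wa^i,y_0\cdot wa^i)$ occurs for some $i\le N+|E|^2$.

Write $q\sim q'$ if, for all large $i$, the vertices $q\cdot a^i$ and $q'\cdot a^i$ are either both in $X$ or both outside $X$. This is an $a$-closed equivalence, and we have shown that it contains the pairs given by $W$. By (S4), it relates any two vertices whose phases are congruent modulo $d$. Trajectories are periodic from step $N$ on, so the condition in the definition of $\sim$ already holds for $i=N$.

By~\eqref{eq:balance} for the empty word, $X$ meets $Z$. Choose $z_0\in Z$ with $z_0\cdot a^N\in X$. Then $q\cdot a^N\in X$ for every $q$ with $\varphi(q)\equiv\varphi(z_0)\pmod d$, and the word $a^Nfu$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $\theta$ be the equivalence generated by all pairs $(x_0\cdot w,y_0\cdot w)$, $w\in\Sigma^*$. It is a congruence of $\A$, and it differs from equality because $x_0\ne y_0$. Since the stage is final, $\theta$ is contained in $\asymp$. So the phases within a $\theta$-class are congruent modulo $d$. By Lemma~\ref{lem:collapse}, a word of length $O(D^8)$ sends the $\theta$-class of $z_0$ to a single vertex.
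\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{A series of slow digraphs with small exponents}

Let $p_1<\dots<p_r$ be the first $r$ primes, where $r\ge2$, and let $s=p_1\cdots p_r$. The digraph $L_r$ consists of a \emph{ring} with vertices $c_i$, $i\in\mathbb{Z}_s$, and a \emph{lane} with vertices $e_1,\dots,e_{s+r}$. So it has $n=2s+r$ vertices. With the convention $e_{s+r+1}=c_{r+1}$, its edges are as follows.
\begin{center}
\begin{tabular}{l|l}
vertex & ends of its two edges\\ \hline
$c_0$ & $c_1$ and $e_1$\\
$c_i$, $i\ne0$ & $c_{i+1}$ (twice)\\
$e_i$, $1\le i\le s$ & $e_{i+1}$ and $c_{i+1}$\\
$e_{s+j}$, $1\le j\le r$ & $e_{s+j+1}$ and $c_{j+1+s/p_j}$
\end{tabular}
\end{center}
We call the edge $e_{s+j}\to c_{j+1+s/p_j}$ the \emph{$j$-th jump}. Imagine a token that moves along one edge in each unit of time. If it is at $c_i$ or $e_i$ at time $\tau$, its \emph{offset} is $i-\tau$ modulo $s$. The $j$-th jump adds $s/p_j$ to the offset, and all other edges preserve it.

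A single token can take any jump it needs, which makes the exponent small. We shall see that under a fixed coloring only one jump can be used by many tokens in quick succession.

\begin{lemma}\label{lem:exponent}
The digraph $L_r$ is primitive and $\gamma(L_r)\le np_r^2$.
\end{lemma}

\begin{proof}
From any vertex a token can reach the ring in one step. From the ring it can take any prescribed jump, and so return to the ring, in at most $n$ steps. By the Chinese remainder theorem, the sums $\sum_j\alpha_js/p_j$ with $0\le\alpha_j<p_j$ give all residues modulo $s$. So by time $1+n\sum_j(p_j-1)$ the token can be on the ring with any prescribed offset. Hence it can be at $c_0$ at any prescribed time from then on. Every vertex is reached from $c_0$ in fewer than $n$ steps, and $\sum_j(p_j-1)\le p_r^2-1$. Therefore any two vertices are joined by a path of length exactly $np_r^2$.
\end{proof}

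We need the theorem of Fine and Wilf~\cite{FW}: if a word of length at least $\mu+\nu$ has periods $\mu$ and $\nu$, then it has period $\gcd(\mu,\nu)$.

\begin{lemma}\label{lem:slow}
In every coloring of $L_r$, every reset word has length at least $\frac{s}{2r}\bigl(\frac{s}{p_r}-1\bigr)$.
\end{lemma}

\begin{proof}
Fix a coloring. Let $g_1\cdots g_s$ be the word spelled by the path $e_1\to\dots\to e_{s+1}$, and let $\mu\le s$ be its least period. Extend the sequence $g_1,g_2,\dots$ indefinitely with period $\mu$. The path from $e_{s+1}$ labeled $g_{s+1}\cdots g_{s+r}$ contains at most one jump. Let $j$ be the number of this jump, or put $j=1$ if there is none. Set $M=s/p_j$.

Let $w$ be a reset word. Put tokens on $c_0,\dots,c_{M-1}$ and move them by $w$. Their offsets are pairwise different modulo $M$ at the start and equal at the end. Call a time $\tau$ an \emph{arrival} if some token is at $e_{s+1}$ at that time. Call the arrival \emph{exceptional} if this token then leaves the lane by a jump other than the $j$-th. Only such jumps change offsets modulo $M$. All tokens that arrive at the same time have the same offset and move together. So each exceptional arrival decreases the number of different offsets modulo $M$ by at most one. Hence there are at least $M-1$ exceptional arrivals.

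The lane can be entered only at $e_1$. So for every arrival $\tau$ we have $\tau>s$, and the $s$ letters of $w$ ending at position $\tau$ spell $g_1\cdots g_s$. Suppose that $\tau$ and $\tau+\nu$ are arrivals with $r\le\nu\le s/2$. Then $\nu$ is a period of $g_1\cdots g_s$, and the theorem of Fine and Wilf shows that $\mu$ divides $\nu$. For $1\le i\le r$, the letter of $w$ at position $\tau+i$ is thus $g_{s-\nu+i}=g_{s+i}$. So the arrival $\tau$ is not exceptional.

It follows that any $s/2$ consecutive times include at most $r$ exceptional arrivals. The times $s+1,\dots,|w|$ are covered by at most $2|w|/s$ such intervals. Therefore $M-1\le2r|w|/s$, and the lemma follows because $M\ge s/p_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Chebyshev's estimate $\sum_{p\le x}\log p=\Omega(x)$ gives $r\le p_r=O(\log s)$. Since $2s\le n\le3s$, Lemmas~\ref{lem:exponent} and~\ref{lem:slow} show that the digraphs $L_r$ are as required.
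\end{proof}

\section{Discussion and a new conjecture}

\paragraph*{6.1. What has and has not been proved.}
For a fixed out-degree, Corollary~\ref{cor:main} and Theorem~\ref{thm:lower} give a precise form to the connection suggested in~\cite{AGV}. The time needed to reset a suitably colored digraph to any prescribed vertex is polynomially equivalent to the exponent. The least possible degree of the polynomial lies between 2 and~9.

The proof makes essential use of the freedom to recolor. It therefore gives no bound for a prescribed automaton and does not settle \v{C}ern\'y's conjecture. Nor does Theorem~\ref{thm:main} imply the bound $n^2-3n+3$: it is the stronger of the two only when $D$ is below about $n^{1/4}$.

\paragraph*{6.2. The role of the diameter.}
Neufeld~\cite{Ne} and Shen~\cite{She} proved that a primitive digraph of diameter $D$ has exponent at most $D^2+1$. We expect reset thresholds to obey a bound of the same order.

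\begin{conjecture}
Every primitive digraph of diameter $D$ has a coloring with a reset word of length $O(D^2)$.
\end{conjecture}

This order would be optimal. The Wielandt digraph with $n$ vertices has diameter $n-1$, and its reset threshold with two letters is $n^2-3n+3$ by~\cite[Theorem~2]{AGV}. By Theorem~\ref{thm:lower}, the resulting bound $O(\gamma(G)^2)$ would also be optimal up to a polylogarithmic factor.

\end{document}
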